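# Alsedà–Misiurewicz systems with place-dependent probabilities in the whole range of parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Alsedà–Misiurewicz system is a pair of piecewise linear homeomorphisms of the interval, determined by a point $(x_0,y_0)$ below the diagonal. For place-dependent probabilities, uniqueness of the stationary measure was known when $y_0\ge 1/2$. We prove uniqueness and the strong law of large numbers for all parameters outside a set of Hausdorff dimension one, simultaneously for all positive Hölder probabilities that make the endpoints repelling. The result is optimal: the parameters at which uniqueness can fail form a set of dimension exactly one, and this set is dense in the region $y_0<1/2$.

## 1. Introduction

### 1.1. The main results

Let $\Delta=\{(x_0,y_0):0<y_0<x_0<1\}$. For a point of $\Delta$ put $a_0=y_0/x_0<1$, $a_1=(1-y_0)/(1-x_0)>1$, and
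$$f_0(x)=\begin{cases}a_0x,&x\le x_0,\\ 1-a_1(1-x),&x>x_0,\end{cases}\qquad f_1(x)=1-f_0(1-x).$$
The slopes $(a_0,a_1)\in(0,1)\times(1,\infty)$ are smooth coordinates on $\Delta$. Given functions $p=(p_0,p_1)$ on $[0,1]$ with $p_0+p_1=1$, we study the Markov chain $(X_n)$ on $(0,1)$ that moves from $x$ to $f_i(x)$ with probability $p_i(x)$.

These systems come from [1] and were named in [2]. For constant probabilities and repelling endpoints the stationary measure is unique for very general homeomorphisms [9, 11]. For place-dependent probabilities the classical results [3, 10] need contraction on average. Random rotations are treated in [6, 8, 16].

The closest earlier work, and to our knowledge the best result for the present chain, is Czudek's [7]. It proves uniqueness, stability and the strong law of large numbers for Dini continuous $p$ satisfying (H2) and (H3) below, under the assumption $y_0\ge1/2$, called (A1) there. Its first open problem asks whether uniqueness holds without (A1). We answer this question.

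We call $p$ *admissible* if

- **(H1)** $p_0,p_1$ are Hölder continuous;
- **(H2)** $0<p_i<1$ on $[0,1]$;
- **(H3)** $\Lambda_0:=p_0(0)\log a_0+p_1(0)\log a_1>0$ and $\Lambda_1:=p_0(1)\log a_1+p_1(1)\log a_0>0$.

**Theorem 1.** *There is a set $\mathcal N\subset\Delta$ of Hausdorff dimension one such that, for every $(x_0,y_0)\in\Delta\setminus\mathcal N$ and every admissible $p$, the chain has exactly one stationary probability measure $\mu_*$ on $(0,1)$.*

**Theorem 2** (The strong law of large numbers). *Suppose that $p$ is admissible and the stationary measure $\mu_*$ is unique, as in Theorem 1. Then for every starting point $x\in(0,1)$ and every bounded continuous $\varphi$,*
$$\frac{\varphi(X_1)+\dots+\varphi(X_n)}n\to\int\varphi\,d\mu_*\quad\text{a.s.}$$

Let $\mathcal E$ be the set of parameters for which some admissible $p$ has more than one stationary measure.

**Theorem 3.** *The set $\mathcal E$ has Hausdorff dimension exactly one, and its closure in $\Delta$ is $\{y_0\le1/2\}$. More precisely, every nonempty open subset of $\{y_0<1/2\}$ contains a parameter with multiplicatively independent slopes in $2^{\mathbb Z}3^{\mathbb Z}$ for which some admissible polynomial $p$ has more than one stationary measure.*

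Thus $\{y_0>1/2\}$ is the largest open set on which uniqueness always holds. We do not prove stability, that is, convergence without averaging, for $y_0<1/2$.

When $y_0<1/2$ the Lyapunov exponent of the chain can be positive, so the contraction method of [7] is unavailable. We treat each sign separately. The negative case follows Elton [10]. The positive case adapts Hochman's entropy method [13]. In the zero case we exchange words with almost the same image, an idea related to the smoothing arguments of Varjú [17] and Kittle [14]. In Theorem 3, expansion shrinks denominators and creates atoms. Goverse and Kleptsyn [12] used this mechanism for non-invertible circle maps with constant probabilities.

## 2. Notation

The letters $c,C$ denote positive constants that may change from line to line. Stationary measures are probability measures on $(0,1)$. Put $\rho(x)=\min(x,1-x)$ and $Z=\{0,1-x_0,x_0,1\}$, and call $x_0$ and $1-x_0$ the *break points*. The distance from $\xi$ to $\mathbb Z$ is $\|\xi\|$.

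For a word $w=w_1\dots w_n$ let $w|k$ be its prefix of length $k$, let $f_w=f_{w_n}\circ\dots\circ f_{w_1}$, and let $p_w(x)$ be the probability of reading $w$ from $x$. The random sequence of letters is $\omega$. We write $\mathbb P_x,\mathbb P_\mu$ for the laws of the chain, and $U\varphi=\sum p_i\,\varphi\circ f_i$. If $\alpha$ is the Hölder exponent of $p$, then
$$|\log p_w(x)-\log p_w(y)|\le C\sum_{k<n}|f_{w|k}(x)-f_{w|k}(y)|^\alpha.\tag{1}$$

Every step applies a *branch* $x\mapsto e+a(x-e)$, with *slope* $a\in\{a_0,a_1\}$ and *centre* $e\in\{0,1\}$. At a break point we use the smaller slope. The *type* of a word at $x$ is the vector $u\in\mathbb N^2$ counting the two slopes. Put $a^u=a_0^{u_0}a_1^{u_1}$ and $|u|=|u_0|+|u_1|$. Let $S_n$ be the logarithm of the product of the first $n$ slopes. The *exponent* of a stationary measure is $\lambda(\mu)=\mathbb E_\mu S_1$.

A composition of $n$ branches with centres $e_1,\dots,e_n$ is $x\mapsto a^ux+B(a_0,a_1)$, where
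$$B=\sum_{j=0}^n(e_j-e_{j+1})M_j,\qquad e_0=e_{n+1}=0,$$
and $M_j$ is the product of the slopes of steps $j+1,\dots,n$. We regard $B$ as a polynomial in two variables. It determines the centres, because $\deg M_j=n-j$, and it satisfies $B(1,1)=0$.

Let $\mathcal Q_n$ be the set of nonzero differences of two such polynomials, so that $\#\mathcal Q_n\le16^n$. A nonzero homogeneous part of $Q\in\mathcal Q_n$ is a signed sum of at most two monomials whose ratio is a power of $a_1/a_0$. Its value therefore has modulus at least $ca_0^n$. Put $\hat Q(z)=Q(za_0,za_1)$.

We define $\mathcal N$ as the set of parameters violating one of the following conditions.

- **(D0)** $x_0\ne1/2$.
- **(D1)** For some $C$, $|\log a^u|\ge(1+|u|)^{-C}$ for all nonzero $u\in\mathbb Z^2$.
- **(D2)** For some $C$ and all large $n$, $|\hat Q^{(k+1)}(1)|\le e^{Cn}|\hat Q^{(k)}(1)|$ for all $Q\in\mathcal Q_n$ and $k\ge0$.

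Finally, let $\psi_i(x)=\log\big(f_i'(x)\rho(x)/\rho(f_ix)\big)$. These functions are bounded and $\psi_0(x)=\psi_1(1-x)$. With $\kappa(x)=\log(x/\rho(x))$, we have $\psi_1(x)=\kappa(f_1x)-\kappa(x)$ for $x<1-x_0$, and $\psi_1(x)=\kappa(1-f_1x)-\kappa(1-x)$ otherwise. Hence
$$\{\psi_1>0\}=\big(\tfrac1{2a_1},1-x_0\big),\qquad\{\psi_1<0\}=\big[1-x_0,\tfrac12\big).\tag{2}$$
The first interval is nonempty exactly when $y_0<1/2$, and the second exactly when $x_0>1/2$. Since $\log\rho$ is integrable by Lemma 1 below, $\lambda(\mu)=\int\sum p_i\psi_i\,d\mu$.

## 3. The proof of Theorem 1

The first lemma is the usual drift estimate (cf. [7, 11]). It includes the existence part of the theorem.

**Lemma 1.** *There are $\varepsilon_0>0$ and a compact interval $K\subset(0,1)$ such that $V=\rho^{-\varepsilon_0}$ satisfies $UV\le(1-c)V+C1_K$. Stationary measures exist and satisfy $\int V\,d\mu\le C$. Moreover, $\mathbb E_xV(X_n)\le CV(x)$ and*
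$$\mathbb P_x\big(\#\{k<n:X_k\in K\}\le cn\big)\le CV(x)e^{-cn}.\tag{3}$$
*Only (H3) and continuity of $p$ are needed. The constants are locally uniform in the parameter and in $p$, for the supremum norm.*

*Proof.* Near $0$ we have $UV/V=p_0a_0^{-\varepsilon_0}+p_1a_1^{-\varepsilon_0}$, which tends to $1-\varepsilon_0\Lambda_0+O(\varepsilon_0^2)$. The endpoint $1$ is symmetric. This gives the drift inequality and the moment bounds. The Krylov–Bogoliubov argument gives existence. If $N_n$ counts the visits in (3), then $V(X_n)(1-c)^{-n}C^{-N_n}$ is a supermartingale for large $C$, which gives (3). ∎

We enlarge $K$ so that (3) also holds for a smaller interval in its interior, the break points are interior to $K$, no step jumps over $K$, and $\mathbb E_xS_1\ge c$ outside $K$. During an excursion from $K$, $S_n$ changes by the change of $\log\rho(X_n)$, up to a bounded error. In particular it changes by at most $C$ between consecutive visits to $K$.

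**Lemma 2.** *Let $\log a_1/\log a_0$ be irrational.*

1. *Every forward orbit is dense, so stationary measures have full support.*
2. *At most one ergodic stationary measure is absolutely continuous.*
3. *Let $x_0>1/2$. For every $R\ge1$ and every interval $I\subset(0,1)$ with $|I|\ge e^{-R}$ there is $v\in\mathbb N^2$, $|v|\le CR$, with the following property. If $\rho(x)\ge e^{-R}$, $u\in\mathbb Z^2$ and $|u|\le R$, then some word of type $v+u$ at $x$ sends $x$ into $I$.*

We refer to (3) of this lemma as *steering*. A steering word has probability at least $e^{-CR}$.

*Proof.* The semigroup $\Gamma=\{a_0^ma_1^n:m,n\ge0\}$ is dense in $(0,\infty)$. If $x\le x_0$, $t=a_0^ma_1^n$ and $tx<1-y_0$, the word $0^m1^n$ acts at $x$ as multiplication by $t$. So every orbit is dense in $(0,1-y_0)$, and applying powers of $f_1$ gives the first assertion.

The set where a stationary density is positive is forward invariant up to null sets. Multiplying a density point of it by elements of $\Gamma$ shows that it has full measure in $(0,1-y_0)$. Two such measures cannot be mutually singular, which proves the second assertion.

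For the third, choose $z$ with $1-x_0<z<\min(1/2,1-y_0)$. By symmetry, some word acts near $z$ as $g(x)=1-t(1-x)$, where $t\in\Gamma$ and $g(z)$ is close to $1-z<x_0$. For $t'\in\Gamma$ close to $z/g(z)$, the map $t'g$ is realized by a word on a fixed neighbourhood of $z$. Its slope is close to $z^2/(1-z)^2<1$.

The fixed points of these contractions are dense near $z$. Hence, for a small closed interval $J$ centred at $z$, finitely many of them map the interior of $J$ onto sets that cover $J$. So there is $\delta>0$ such that each subinterval of $J$ of length at most $\delta$ pulls back to a subinterval of $J$ longer by a fixed factor.

Pull the midpoint of $I$ back to a fixed compact part of $(0,1-y_0)$ in $O(R)$ steps, and then to the middle third of $J$ by a multiplication. The resulting word has $O(R)$ break points. It therefore maps some subinterval of $J$ of length $e^{-CR}$ into $I$, using the same branches throughout. After $O(R)$ further pullbacks we obtain a word with this property on an interval $J'\subset J$ of length $\delta$.

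Let $g_0$ be one of the contractions, of type $v^0$, whose fixed point is interior to $J$. Let $J_0$ be an interval centred at this point, so short that any possible $J'$ contains $tJ_0$ for some $t$ in a fixed finite subset of $\Gamma$. Consecutive convergents of $-\log a_1/\log a_0$ give a basis $u^1,u^2\in\mathbb N^2$ of $\mathbb Z^2$ with $a^{u^i}$ as close to $1$ as we wish. Then $g_0$, $a^{u^1}g_0$ and $a^{u^2}g_0$ map $J_0$ into itself.

Compositions of $N$ of these maps have all the types $Nv^0+iu^1+ju^2$ with $i,j\ge0$ and $i+j\le N$. These include all lattice points of a ball of radius $cN$. Now send $x$ into $J_0$ in $O(R)$ steps, use $N=\lceil CR\rceil$ of the three maps to adjust the type, and pass through $J'$ to $I$. ∎

**Lemma 3.** *The set $\mathcal N$ has Hausdorff dimension one.*

*Proof.* Condition (D0) removes a segment. Condition (D1) fails only if $\log a_1/\log a_0$ is rational or Liouville, and these numbers form a set of dimension zero.

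For (D2), work in a compact square of slopes. Fix $C_0$, put $T=e^{C_0n}$, and fix $Q\in\mathcal Q_n$ and $k<\deg Q$. Let $Q_k(a_0,a_1)=\hat Q^{(k)}(1)$. On a ray $\{zb:z>0\}$, $|b|=1$, we have $Q_{k+1}/Q_k=zg'(z)/g(z)$, where $g$ is the $k$-th derivative of $z\mapsto Q(zb)$. This ratio exceeds $T$ in modulus only within $Cn/T$ of a root of $g$. Hence $\{|Q_{k+1}|>T|Q_k|\}$ has area at most $Cn^2/T$.

The boundary of this set lies in an algebraic curve of degree at most $2n$, which meets $O(nT+n^2)$ squares of the grid of side $1/T$. So $O(n^2T)$ such squares cover the set. There are at most $n16^n$ pairs $(Q,k)$. The parameters lying in these sets for infinitely many $n$ therefore have dimension at most $1+\log16/C_0$. Let $C_0\to\infty$. ∎

For the rest of this section the parameter lies outside $\mathcal N$ and $p$ is admissible. Applying (D2) up to $k=\deg Q$ gives, for large $n$,
$$|Q(a_0,a_1)|\ge e^{-Cn^2}\qquad(Q\in\mathcal Q_n).\tag{4}$$

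**Lemma 4.** *There is $h>0$ such that the first $n$ steps from $x$ produce any prescribed polynomial $B$ with probability at most $CV(x)e^{-hn}$. If $L\ge1$, $k\ge\sqrt L$ and $J$ is an interval with $|J|\le2e^{-L}$, then for every stationary $\mu$*
$$\mathbb P_x(X_k\in J)\le CV(x)e^{-c\sqrt L},\qquad\mu(J)\le Ce^{-c\sqrt L}.\tag{5}$$

*Proof.* Between the break points, $f_0$ and $f_1$ have different centres. By Lemma 2 and compactness there is $m$ such that, from any point of $K$, a prescribed sequence of $m$ centres has probability at most $1-c$. Since $B$ determines the centres, the strong Markov property and (3) give the first claim.

Take $n=\lfloor c\sqrt L\rfloor$. By (4), for each of the $n+1$ types at most one $B$ sends $x$ into $J$. This proves (5) at time $n$. Later times follow from the Markov property and $\mathbb E_xV(X_j)\le CV(x)$. ∎

In particular, stationary measures have no atoms. By the Borel–Cantelli lemma, $n^{-1}\log\operatorname{dist}(X_n,Z)\to0$ almost surely under $\mathbb P_\mu$. The same holds in backward time for the two-sided stationary chain.

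### 3.1. Nonzero exponents

**Proposition 1.** *An ergodic stationary measure $\mu$ with $\lambda(\mu)<0$ is the only stationary measure.*

*Proof.* By the ergodic theorem and the last remark, there are a point $x$, a number $r>0$ and a compact set $A$ of sequences, with $\mathbb P_x(A)>0$, such that on $A$:

- $re^{S_n}<\operatorname{dist}(X_n,Z)$ for all $n$;
- $\sum e^{\alpha S_n}\le C$;
- the orbit of $x$ equidistributes towards $\mu$.

If $|y-x|<r$ and $\omega\in A$, the orbits of $x$ and $y$ use the same branches and are asymptotic. By (1), $\mathbb P_y(A)\ge c\,\mathbb P_x(A)>0$. Every ergodic stationary measure charges $(x-r,x+r)$, so it equals $\mu$. ∎

Let $H(\nu,k)$ be the entropy, in base $2$, of $\nu$ with respect to the dyadic intervals of level $k$. For a dyadic interval $I$, let $\nu^I$ be the normalized restriction of $\nu$ to $I$, rescaled to $[0,1)$. We use the following result.

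**Inverse theorem** (Hochman [13, Theorem 2.7]). *For every $\varepsilon>0$ and $m$ there is $\delta>0$ such that the following holds for large $M$. Let $\nu,\nu'$ be probability measures on $[0,1]$ with $H(\nu*\nu',M)<H(\nu,M)+\delta M$. Then at all but $\varepsilon M$ levels $i\le M$, either the intervals $I$ of level $i$ with $H(\nu^I,m)>(1-\varepsilon)m$ have $\nu$-measure greater than $1-\varepsilon$, or those with $H(\nu'^I,m)<\varepsilon m$ have $\nu'$-measure greater than $1-\varepsilon$.*

Call $I$ *$m$-uniform* for $\nu$ if the masses given by $\nu^I$ to the $2^m$ intervals of level $m$ are within $1/8$ of uniform in total variation. Let $\mathsf u_{i,m}(\nu)$ be the total mass of such intervals of level $i$. By the chain rule,
$$H(\nu',M)=\frac1m\sum_{i\le M}\sum_{I\text{ of level }i}\nu'(I)H(\nu'^I,m)+O(m).$$
Taking $\varepsilon$ small and using Pinsker's inequality, we obtain the following consequence. For fixed $\beta>0$ and $m$ there is $\delta>0$ such that, for large $M$,
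$$H(\nu',M)\ge\beta M,\quad H(\nu*\nu',M)<H(\nu,M)+\delta M\ \Longrightarrow\ \sum_{i\le M}\mathsf u_{i,m}(\nu)\ge\tfrac12\beta M.\tag{6}$$

**Proposition 2.** *An ergodic stationary measure $\mu$ with $\lambda=\lambda(\mu)>0$ is absolutely continuous.*

*Proof. Step 1: separation.* Cut a sequence of $n$ branches into blocks of length $b$, where $b$ divides $n$. Call a block *good* if, for each $j\ge1$ for which they exist, the next $j$ blocks have total slope at least $e^j$. Call the sequence *expanding* if at most $\varepsilon n/b$ blocks are not good. Choose $\varepsilon$ with $4^\varepsilon\le e^{h/8}$. Then choose $b$ so large that $(b+1)^{1/b}\le e^{h/8}$ and each block is good with probability at least $1-\varepsilon/2$. The sequence is then expanding with probability at least $1/2$.

We claim that, for large $n$, an interval of length $e^{-C_bn}$ contains $B(a_0,a_1)$ for at most $e^{h n/4}$ polynomials $B$ of expanding sequences.

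Record the type of each block and all branches in the blocks that are not good. There are at most $e^{hn/4}$ records. For two sequences with the same record and $B\ne B'$, write
$$Q=B-B'=\sum_i(B_i-B_i')N_i.$$
Here $B_i,B_i'$ belong to the $i$-th block, and $N_i$ is the monomial of the later blocks. The first block with $B_i\ne B_i'$ is good. Moreover $B_i-B_i'$ is not constant, since it vanishes at $(1,1)$. So this block supplies the leading coefficient $c_d$ of $\hat Q$, and $|c_d|\ge c_bN_i\ge c_ba_0^n$.

Since $N_{i+j}\le e^{-j}N_i$, the polynomial $F(z)=z^d\hat Q(1/z)/c_d$ has constant term $1$ and $k$-th coefficient $O_b(e^{-k/b})$. Power series with these properties form a compact family of nonzero analytic functions on $|z|<e^{1/b}$. Hence $|F^{(k)}(1)|\ge c_b'$ for some $k$ bounded in terms of $b$. By the chain rule and (D2), $|Q(a_0,a_1)|\ge e^{-C_bn}$. This proves the claim.

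*Step 2: many uniform intervals.* Choose $\eta_n\to0$, with $\eta_n\ge n^{-1/2}$, such that with probability $1-o(1)$
$$|S_j-\lambda j|\le\eta_nn,\qquad\operatorname{dist}(X_j,Z)\ge e^{-\eta_nn}\qquad(j\le n).$$
Let $k=\lceil(\lambda+3\eta_n)n/\log2\rceil$ and $M=\lceil2C_bn\rceil$. Call $(I,w)$ *regular* if $I$ is dyadic of level $k$, $|w|=n$, and these inequalities hold along $w$ for some point of $I$.

For a regular pair, $w$ uses the same branches throughout $I$, and its slope $\sigma$ satisfies $e^{-o(n)}\le\sigma2^{-k}\le1$. By (1), $p_w$ varies on $I$ by a factor $1+o(1)$. Stationarity gives
$$\mu\ge\sum_{(I,w)\text{ regular}}\big(\inf_Ip_w\big)\,f_w(\mu|_I),\tag{7}$$
and the right side has mass $1-o(1)$.

In the rescaled coordinate $t\in[0,1)$ on $I$, write $f_w=\sigma2^{-k}(t+j_w+t_w)$, with $j_w\in\mathbb Z$ and $t_w\in[0,1)$. Group the terms of (7) according to $I$, $\sigma$, $j_w$, and whether the sequence is expanding. Each $I$ has $e^{o(n)}$ classes. A class $\mathfrak c$, of mass $m_{\mathfrak c}$, contributes an affine image of $\mu^I*\nu_{\mathfrak c}$ with ratio $e^{o(n)}$, where $\nu_{\mathfrak c}$ is the law of $t_w$.

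The expanding classes with $m_{\mathfrak c}\ge\mu(I)e^{-hn/4}$ have total mass at least $1/2-o(1)$. For these, Step 1 and Lemma 4 bound the $\nu_{\mathfrak c}$-mass of each interval of level $M$ by $e^{-hn/3}$. Thus $H(\nu_{\mathfrak c},M)\ge\beta M$ for a fixed $\beta>0$.

Concavity of entropy and the chain rule give
$$\sum_{\mathfrak c}m_{\mathfrak c}\big[H(\mu^I*\nu_{\mathfrak c},M)-H(\mu^I,M)\big]\le H(\mu,M)+H(\mu,k)-H(\mu,M+k)+o(n).\tag{8}$$
Put $g(t)=H(\mu,\lfloor t\rfloor)$, so that $0\le g(t)\le t$. For $s,s'>0$, a change of variables shows that
$$\int_1^T\big[g(st)+g(s't)-g((s+s')t)\big]\,t^{-2}\,dt=O(1)\qquad(T\to\infty).$$
So the right side of (8) is at most $o(n)$ along a subsequence. Each bracket in (8) is at least $-C$, hence it is $o(n)$ on classes of total mass $1-o(1)$. Now (6) yields a constant $\beta'>0$, independent of $m$, with
$$\limsup_{N\to\infty}\frac1N\sum_{i\le N}\mathsf u_{i,m}(\mu)\ge\beta'\qquad\text{for every }m.\tag{9}$$

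*Step 3: a singular measure violates (9).* The absolutely continuous part of $\mu$ is stationary. By ergodicity it suffices to exclude that $\mu$ is singular. Suppose it is, and take a compact Lebesgue null set $A$ with $\mu(A)>1-\varepsilon$.

In the two-sided chain, call a time $t$ *safe* if $X_t\in A$ and
$$re^{S_j-S_t}<\operatorname{dist}(X_j,Z)\quad(j<t),\qquad\sum_{j<t}(re^{S_j-S_t})^\alpha\le c_0.$$
Here $c_0$ is so small that (1) bounds the distortion by $2$. Since $\lambda>0$, for small $r$ a time is safe with probability at least $1-2\varepsilon$. Choose $m$ so that $A$ meets at most one eighth of the $2^m$ equal parts of any interval with length in $[r/a_1,r]$.

For large $i$, let $t_i$ be the first $t\ge0$ with $2^{-i}e^{S_t}\ge r/a_1$. Let $I$ be the interval of level $i$ containing $X_0$. If $t_i$ is safe, then $w=\omega|t_i$ uses the same branches throughout $I$ and has distortion at most $2$, and $|f_wI|\in[r/a_1,r]$.

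For fixed $I$, none of these words is a proper prefix of another, so $\sum_w\sup_Ip_w\le2$. If $I$ is $m$-uniform, then $\mu(I\cap f_w^{-1}A)\le\mu(I)/4$ for each of them. Given such an $I$, the time $t_i$ is therefore safe with probability at most $1/2$. Thus $\mathsf u_{i,m}(\mu)\le2\,\mathbb P_\mu(t_i\text{ is not safe})$.

The map $i\mapsto t_i$ has bounded multiplicity, and $t_i/i\to\log2/\lambda$. By the ergodic theorem, the left side of (9) is at most $C\varepsilon/\lambda$. For small $\varepsilon$ this is a contradiction. ∎

### 3.2. Zero exponent

In this subsection $x_0>1/2$, no stationary measure has a negative exponent, and $\mu$ is ergodic with $\lambda(\mu)=0$. We write $2I$ for the interval concentric with $I$ and twice as long.

**Lemma 5.** *For each large $n$ there are an interval $I$ of length $2e^{-2\log^3n}$, a set $W$ of words of length $n$, a number $\ell\in[hn/4,Cn^2]$, and a symmetric function $\pi\ge0$ on $W\times W$ of total mass at least $n^{-11}$, with the following properties.*

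- *(a) Each $w\in W$ uses the same branches throughout $2I$. All these words have the same slope $\sigma\ge e^{-hn/4}$, and their prefixes have slope at most $e$. Along them, every orbit from $2I$ visits $K$ and stays at distance at least $\frac12e^{-\log^3n}$ from $Z$.*
- *(b) If $\pi(w,w')>0$, then $f_{w'}=f_w+\sigma\theta$ on $2I$, where $\theta=\theta(w,w')$ satisfies $e^{-\ell-1}\le|\theta|\le e^{-\ell}$.*
- *(c) $\sum_{w'}\pi(w,w')\le\prod_{k<n}\inf_{y\in2I}p_{w_{k+1}}(f_{w|k}y)$.*

*Proof.* The function $x\mapsto\mathbb E_xS_1$ is lower semicontinuous on $[0,1]$. Its integral against every invariant measure on $[0,1]$ is nonnegative, by our assumption and (H3). A Krylov–Bogoliubov argument gives, for each $\varepsilon>0$, an $m$ with $\mathbb E_xS_m\ge-\varepsilon m$ for all $x$. By Azuma's inequality, $\mathbb P_\mu(S_n<-hn/4)\le e^{-cn}$.

Let $\varrho=\mathbb P_\mu(\max_{k\le n}S_k\le1)$ and $N=\lceil C_0n^2\rceil$. With probability at least $1-N\varrho$, every time $t<N$ is followed within $n$ steps by a rise of $S$ by more than $1$. In that case $S_N\ge N/n-Cn\ge1$, if $C_0$ is large. Since $\mathbb E_\mu S_N=0$, we get $\varrho\ge cn^{-4}$.

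Combining these bounds with (3) and (5), we find a point $x$ from which the following has probability at least $n^{-5}$: we have $\max_{k\le n}S_k\le1$ and $S_n\ge-hn/4$, and the orbit visits a fixed compact part of the interior of $K$ and stays $e^{-\log^3n}$ away from $Z$. Centre $I$ at $x$, and let $W$ consist of the corresponding words of the most probable type. Then (a) holds. The weights $q_w=p_w(x)/2$ have total mass at least $n^{-7}$. By Hölder continuity they are bounded by the right side of (c).

Divide $[0,1]$ into intervals of length at most $e^{-hn/2}$, using at most $2e^{hn/2}$ of them, and group the words by the interval containing $f_w(x)$. In a group of total weight $q$, put $\pi(w,w')=q_wq_{w'}/q$ whenever $f_w(x)\ne f_{w'}(x)$. All other pairs get weight zero.

By (4) and Lemma 4, the words with a given value of $f_w(x)$ have weight at most $CV(x)e^{-hn}$. So $\pi$ has mass at least $n^{-7}-CV(x)e^{-hn/2}\ge n^{-8}$. By (4) again, $e^{-Cn^2}\le|\theta|\le e^{-hn/4}$. Restrict $\pi$ to the heaviest of the $O(n^2)$ ranges in (b). ∎

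The next lemma uses Siegel's pigeonhole argument in the manner of Konyagin [15]. The bound on the multiplicity is a simple case of [4].

**Lemma 6.** *For large $t$ and $e^{t/2}\le|\xi|\le e^{2t}$ there is $u\in\mathbb N^2$ with*
$$t\le|u|\le e^{\log^5t},\qquad|\log a^u|\le1,\qquad\|\xi a^{-u}\|\ge t^{-2}.$$

*Proof.* Let $d=\lfloor t^2/\log^6t\rfloor$. Comparing the first $c\sqrt{d/\log d}$ power sums of subsets of $\{1,\dots,d\}$ gives a nonzero polynomial $P(z)=\sum_{k=1}^dc_kz^k$, with $c_k\in\{0,\pm1\}$, whose zero at $1$ has exact order $j\ge t/\log^4t$.

Let $k_0$ be the least index with $c_{k_0}\ne0$. Let $T$ be the Chebyshev polynomial of degree $j-1$, rescaled to $[k_0+1,k_0+d]$. From $\sum c_kT(k)=0$ we get $\frac12e^{c(j-1)/\sqrt d}\le|T(k_0)|\le d$. Hence $j\le Ct/\log^2t$.

Write $P(1+y)=y^jP_1(y)$, where $|P_1(0)|\ge1$. Markov's inequality says that $\sup|F'|\le2d^2l^{-1}\sup|F|$ for a polynomial of degree at most $d$ on an interval of length $l$. It shows that $|P_1|\ge1/2$ at some point of $[1/(4d^3),1/d]$. At that point $|\xi P(1+y)|>1$. On the other hand, for $0\le y\le y_1:=e^{-3\log^4t}$,
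$$|\xi P(1+y)|\le2d|\xi|(dy)^j<1/2.$$
So the first $y_*>0$ with $|\xi P(1+y_*)|=1/2$ lies in $[y_1,1/d]$. By Markov's inequality again, $|\xi P(1+y)|\in[1/4,1/2]$ for $y\in[y_*(1-1/(4d^2)),y_*]$.

Continued fractions and (D1) give $u^*\in\mathbb N^2$ with $s:=-\log a^{u^*}\in(0,y_1/(8d^2)]$ and $|u^*|+1/s\le e^{C\log^4t}$. Condition (D1) also forces $|u^*|\ge t$. Some $z=e^{is}$, with $i\ge1$ an integer, has $z-1$ in the last interval. Then $\|\xi P(z)\|\ge1/4$, so $\|\xi z^k\|\ge1/(4d)$ for some $1\le k\le d$. Take $u=iku^*$. ∎

We call $\mu$ *slow* if, for all large $L$,
$$\mathbb P_\mu\Big(\max_{k\le\exp(L^{1/100})}|S_k|>L\Big)\le\exp(-L^{1/100}).\tag{10}$$

**Proposition 3.** *If $\mu$ is slow, then it is absolutely continuous.*

*Proof.* For a large integer $t$ put $n=\lfloor t^{1/3}\rfloor$, $L=t^{1/4}$ and $T=\lfloor\exp(L^{1/100})\rfloor$. Apply Lemma 5, so that $ct^{1/3}\le\ell\le Ct^{2/3}$. Run the stationary chain up to time $T$. Let $E$ be the event that $|S_k|\le L$ and $\operatorname{dist}(X_k,Z)\ge e^{-L}$ for all $k\le T$, and that $K$ is visited at least $cT$ times. By (3), (5) and (10), $\mathbb P(E^c)\le C/T$.

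*Step 1: a modified orbit.* Mark each time independently with probability $1/n$. A *trial* starts at $s\le T-n$ if $X_s\in I$, the time $s$ is marked, and the preceding $n-1$ times are not. It lasts $n$ steps, so trials are disjoint.

If the word read in a trial is $w\in W$, propose $w'$ with probability $\pi(w,w')/p_w(X_s)$; this is possible by (c). Then replace $w$ by $w'$ if an independent fair coin $\epsilon\in\{0,1\}$ equals $1$. Set $\theta=0$ for a trial with no proposal.

Let $(Y_k)$ be the orbit of $X_0$ under the modified letters. Index the trials by $i$. On $E$,
$$Y_T=X_T+e^{S_T}\sum_i\epsilon_i\theta_ie^{-S_{s_i}}.\tag{11}$$
This follows by induction from (a) and (b), since the accumulated displacement never exceeds $CTe^{2L-\ell}\le e^{-\ell/2}$, which is less than the distance to $Z$.

By the symmetry of $\pi$, the modified word of a trial has conditional law $\mathbb P_{X_s}$. Reveal it letter by letter, and disclose the original word only at the end of the trial. Each modified letter is then drawn with probabilities $p(X_k')$. Here $X_k'=X_k$ outside the trials, and inside a trial $X_k'$ is the orbit of $X_s$ under the modified word. On $E$ we have $|X_k'-Y_k|\le e^{-\ell/2}$. Coupling step by step with a true chain gives
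$$\|\operatorname{law}(Y_T)-\mu\|_{TV}\le\mathbb P(E^c)+CTe^{-\alpha\ell/2}\le C/T.\tag{12}$$

*Step 2: effective trials.* Put $R=(\log t)^{500}$ and $N=\lceil e^R\rceil$. Fix $\xi$ with $e^{t-L}\le|\xi|\le e^{t+L+2}$. Let $\tau\le T-N$ be a stopping time with $X_\tau\in K$ and $|S_\tau|\le L$. We claim that, with conditional probability at least $e^{-CR}$, some trial inside $[\tau,\tau+N]$ satisfies
$$\|\xi\theta_ie^{-S_{s_i}}\|\ge t^{-2}.$$

Apply (10) with $R$ in place of $L$, together with (5) and (1). This gives an interval $I'$ of length $e^{-3R}$ from each point of which, with probability at least $1/4$, we have $|S_k|\le R$ and $\rho(X_k)\ge e^{-R}/2$ for all $k\le e^{\log^5t}$.

Let $u$ satisfy the first two bounds of Lemma 6. Steer into $I'$ with a fixed type $v'$. Then make $|u|$ steps of the kind just described. Their type $u'$ satisfies $|u'|=|u|$ and $|\log a^{u'}|\le R$, so $|u-u'|\le CR$. Finally steer into $I$ with type $v''+u-u'$, where $v''$ is fixed. With probability at least $e^{-CR}$, the chain thus reaches $I$ with total type $v+u$, where $v=v'+v''$ does not depend on $u$ and $|v|\le CR$. Since $|v+u|>n$, the marks start a trial at that moment with probability at least $c/n$.

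For each pair $(w,w')$ with $\pi(w,w')>0$, apply Lemma 6 to $\xi\theta(w,w')e^{-S_\tau}a^{-v}$. There are at most $Ce^{\log^5t}$ possible vectors $u$. So a single $u$ serves a set of pairs of $\pi$-mass at least $e^{-R}$. This proves the claim.

*Step 3: the Fourier transform.* Put $\Phi(\xi)=\prod_i|\cos(\pi\xi\theta_ie^{-S_{s_i}})|$, where $\pi$ now has its usual meaning. On $E$ there are at least $cT/N$ disjoint windows as in Step 2, starting at successive suitably spaced visits to $K$. Conditioning successively at their starting times gives
$$\mathbb E\big[1_E\Phi(\xi)\big]\le(1-e^{-CR})^{cT/N}\le e^{-3t}.$$

Let $\nu$ be the conditional law of $Y_T$ given everything except the coins. By (11), $|\hat\nu(\eta)|=\Phi(\eta e^{S_T})$ on $E$. Therefore
$$\mathbb E\Big[1_E\int_{e^t\le|\eta|\le e^{t+2}}|\hat\nu(\eta)|\,d\eta\Big]\le Ce^{t+2L-3t}\le e^{-t}.$$

Choose a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$ and $\hat\chi=0$ outside $[-2,2]$. Put $\chi_t(x)=e^t\chi(e^tx)$. Fourier inversion and (12) give
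$$\|\mu*\chi_{t+1}-\mu*\chi_t\|_{L^1[0,1]}\le C/T+Ce^{-t}\le C\exp(-t^{1/400}).$$
This is summable in $t$. So $\mu*\chi_t$ converges in $L^1[0,1]$, and $\mu$ is absolutely continuous. ∎

**Proposition 4.** *If $\mu$ is not slow, then it is the only stationary measure.*

*Proof.* Let $L$ be a large number violating (10), and put
$$R=L^{1/100},\quad R'=R^3,\quad L_0=L^{1/10},\quad L_1=L^{1/4},\quad n=\lfloor L^{1/3}\rfloor.$$
Apply Lemma 5, so that $cL^{1/3}\le\ell\le CL^{2/3}$. The constants below do not depend on $L$.

*Step 1: strong contraction is not too rare.* Consider $\lceil e^R\rceil$ consecutive blocks of length $\lfloor e^R\rfloor$, of total length $N$. Let $\mathsf B$ count the blocks in which $S$ moves by more than $L$ from its initial value. Then $\mathbb E_\mu\mathsf B\ge1$.

Let $\varrho$ be the probability that, before time $N$, $S$ falls more than $L/4$ below its running maximum. If it does not, each counted block raises the maximum by at least $3L/4$. In that case $S_N\ge\frac34L\mathsf B-\frac14L$. Since $\mathbb E_\mu S_N=0$, we obtain $0\ge L/2-CLN\varrho$, that is, $\varrho\ge c/N$.

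Shift time to the maximum preceding the fall. By stationarity, with probability at least $c/N^2\ge e^{-5R}$, the sum $S$ falls below $-L/4$ within $N$ steps while staying nonpositive. By (5), we may also require the orbit to stay $e^{-R'}$ away from $Z$. By (1), there is then an interval $I'$ of length $e^{-2R'}$ from each point of which such a fall has probability at least $e^{-6R}$, with the orbit staying $e^{-R'}/2$ away from $Z$.

*Step 2: a potential.* Suppose that $\nu\ne\mu$ is stationary. Choose a Lipschitz function $\zeta$ with $\int\zeta\,d\nu<0<\int\zeta\,d\mu$. As in Hopf's maximal lemma, put $G_0=0$ and $G_{k+1}=\max(0,\zeta+UG_k)$. This sequence increases, and
$$\int G_k\,d\nu\le\int G_{k+1}\,d\nu\le\int_{\{G_{k+1}>0\}}\zeta\,d\nu+\int G_k\,d\nu.$$
Hence $\nu(G_{k+1}=0)\ge c$ for all $k$. The limit $G\ge0$ therefore vanishes at some point, and it satisfies $\zeta+UG\le G$.

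In particular, $G(f_iy)\le C(G(y)+1)$. Steering from a zero of $G$ gives a finite set $\mathcal Y$ on which $G\le A:=e^{CL_0}$, such that every $x\in(0,1)$ has a point of $\mathcal Y$ at distance between $e^{-3L_0}$ and $e^{-2L_0}$.

*Step 3: a companion process.* Let $(X_k)$ be the stationary chain with law $\mu$. We construct a companion $(Y_k)$ and call $D_k=-\log|X_k-Y_k|$ the *level*. A *reset* moves $Y$ to a point of $\mathcal Y$ at level between $2L_0$ and $3L_0$. We start with a reset. At each step the two letters are drawn with probabilities $p(X_k)$ and $p(Y_k)$, maximally coupled. We reset at once if the letters differ or the level falls below $L_0$.

A *stage* of $n$ steps begins at time $s$ if no stage is running, $X_s\in I$, and $\ell-C_1R'\le D_s\le\ell-2$. Here $C_1$ is a large constant. If both points read $w\in W$ during the stage, then at its end $Y$ *jumps* to $f_{w'}(Y_s)$, with probability $\pi(w,w')$ divided by the conditional probability that both read $w$. This is possible by (c). No rule looks at the future of $X$, so $X$ remains a Markov chain in the joint filtration.

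By the symmetry of $\pi$, the jump changes $G(Y)$ by zero on average, given the state at time $s$. It changes the level by at most $1$. With $d=Y_s-X_s$, its expected effect on the level is
$$-\sum\pi(w,w')\log\Big|1+\frac\theta d\Big|=-\frac12\sum\pi(w,w')\log\Big(1-\frac{\theta^2}{d^2}\Big)\ge e^{-CR'}.\tag{13}$$

Fix a time horizon $M$. Let $r$ and $g$ be the expected numbers of resets and stages up to time $M$. Let $\Theta$ be the expected number of times $k<M$ with $D_k\le2L_1$. Terms $O(1)$ may depend on $L$, but not on $M$. We claim that
$$\Theta\le e^{CR'}(r+g)+O(1).\tag{14}$$

It suffices to show that from any state with $D_k\le2L_1$, with probability at least $e^{-CR'}$, a reset occurs or a stage is running within $e^{CR'}$ steps. Consider the following course of $X$, and suppose that neither event has yet happened.

The drift of $S$ outside $K$ is positive. So with probability at least $1/2$, within $CL_1$ steps, $X$ reaches $K$ or $S$ rises by $3L_1$. The latter would force a reset. Hence $X$ reaches $K$, at level at most $2L_1+C$. Steer into $I'$, and follow the fall from Step 1 until the level first exceeds $\ell-C_1R'/2$. Then steer into $I$. If $C_1$ is large, the last steering changes the level by at most $C_1R'/4$, and a stage begins. This proves (14).

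*Step 4: resets are rare.* Call $k$ a *hit* if a break point lies within $e^{-D_k}$ of $X_k$. Apart from hits, resets and jumps, the level changes by exactly $-(S_{k+1}-S_k)$. A hit alters this increment by at most $C$.

We count each reset as a gain of at least $L_0$. If it is caused by different letters, we also count a loss of $D_k+C$. That event has conditional probability at most $Ce^{-\alpha D_k}$, so the expected total of these losses is at most
$$Ce^{-\alpha L_0/2}\Theta+CMe^{-\alpha L_1/2}.$$

By (5), the expected number of hits with $D_k>L_1$ is at most $CMe^{-c\sqrt{L_1}}$. For a hit with $D_k\le L_1$ we have $X_k\in K$. Look at the $m$-th preceding visit to $K$, where $m=\lceil\sqrt{L_0}\rceil$.

Between consecutive visits to $K$ without a reset, the level changes by at most $C$. Indeed, by (a), every stage ending in a jump contains a visit to $K$. So either a reset occurred after the earlier visit, or the level at that visit was at most $L_1+Cm\le2L_1$. Each reset accounts for at most $m+1$ hits of the first kind.

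For the second kind, start from any point of $K$. By (3) and (5), the $m$-th subsequent visit to $K$ lands within $e^{-L_0}$ of a break point with probability at most
$$Cm\,e^{-c\sqrt{L_0}}+Ce^{-cm}\le Ce^{-c'\sqrt{L_0}}.$$

Using $\mathbb E S_M=0$ and (13), we obtain
$$\mathbb ED_M\ge(L_0-Cm)r+e^{-CR'}g-Ce^{-c\sqrt{L_0}}\Theta-CMe^{-c\sqrt{L_1}}-O(1).$$
Since $R'=o(\sqrt{L_0})$, inequality (14) gives
$$\mathbb ED_M\ge r-CMe^{-c\sqrt{L_1}}-O(1).$$

On the other hand, the level is at most $3\ell$ just after every reset or jump. Starting from the last time at which it is at most $3\ell$, we see that
$$D_M\le3\ell+C+2\max_{k\le M}|S_k|+C\,\#\{k<M:\operatorname{dist}(X_k,Z)\le e^{-L_1}\}.$$
By (5) and the ergodic theorem, the expectation of the right side is at most $o(M)+CMe^{-c\sqrt{L_1}}$. Hence $\limsup_{M\to\infty}r/M\le Ce^{-c\sqrt{L_1}}$.

*Step 5: the contradiction.* An ordinary step lowers $G(Y)$ by at least $\zeta(Y)$ on average. Jumps have mean effect zero, and a reset adds at most $A$. Since $|X_k-Y_k|\le e^{-L_0}$,
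$$0\le\mathbb EG(Y_M)\le A(1+r)-M\Big(\int\zeta\,d\mu-Ce^{-L_0}\Big).$$
Letting $M\to\infty$ gives
$$\int\zeta\,d\mu\le Ce^{-L_0}+C\exp\big(CL^{1/10}-cL^{1/8}\big).$$
This is false for large $L$. ∎

*Proof of uniqueness.* If $x_0<1/2$, then (2) and full support show that every stationary measure has a positive exponent. By Proposition 2, all ergodic stationary measures are absolutely continuous.

Let $x_0>1/2$. Propositions 1 and 4 give uniqueness unless every ergodic stationary measure either has a positive exponent, or has exponent zero and is slow. In this remaining case they are all absolutely continuous, by Propositions 2 and 3.

Lemma 2 now leaves only one ergodic stationary measure. Together with Lemmas 1 and 3, this proves Theorem 1. ∎

## 4. The proof of Theorem 2

We follow Breiman [5], adding an estimate at the endpoints. By Lemma 1 and Jensen's inequality, $U\sqrt V\le(1-c)\sqrt V+C$. The martingale differences $\sqrt V(X_{k+1})-U\sqrt V(X_k)$ are bounded in $L^2$, so their averages tend to zero almost surely. Hence
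$$\limsup_{n\to\infty}\frac1n\sum_{k<n}\sqrt V(X_k)\le C\quad\text{a.s.},$$
and the empirical measures are almost surely tight in $(0,1)$.

Likewise, the averages of $\varphi(X_{k+1})-U\varphi(X_k)$ tend to zero almost surely, simultaneously for a countable determining family of bounded continuous functions $\varphi$. Every limit of the empirical measures is therefore stationary, and so equals $\mu_*$. ∎

## 5. The proof of Theorem 3

Let $F(\mu)$ be the $\mathbb P_\mu$-probability that the first slope is $a_1$. Then
$$\lambda(\mu)=(1-F(\mu))\log a_0+F(\mu)\log a_1.$$
Suppose that parameters converge, probabilities converge uniformly, and the limit satisfies (H3). By Lemma 1, any corresponding stationary measures $\mu_j$ are tight, and their limits are stationary. If $\mu_j\to\mu$, then
$$F(\mu)\le\liminf F(\mu_j)\le\limsup F(\mu_j)\le F(\mu)+\mu(\{x_0,1-x_0\}).\tag{15}$$
Also, the upper limit of the mass that $\mu_j$ gives to its break points is at most $\mu(\{x_0,1-x_0\})$.

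**Lemma 7.** *If $y_0<1/2$ and the parameter is outside $\mathcal N$, there are admissible polynomials $p^0,p^1$ whose exponents satisfy $\lambda(p^1)>\max(0,\lambda(p^0))$.*

*Proof.* By Theorem 1, Lemma 4 and (15), the exponent is continuous in $p$ for the supremum norm. So it suffices to find Lipschitz examples.

We first make the exponent positive. For $x_0<1/2$ it always is. For $x_0>1/2$, fix $b\in(1/(2a_1),1-x_0)$ and a small $\eta>0$. Choose admissible probabilities $p^{(j)}$ with $p_1(x)=p_0(1-x)$ and
$$p_1=1-\eta\text{ on }[0,b],\qquad p_1\le1-\eta\text{ on }[0,\tfrac12],\qquad p_1\le\tfrac1j\text{ on }[1-x_0,\tfrac12-\tfrac1j].$$
By (2), the negative part of $\sum p_i\psi_i$ is $O(1/j)$.

Fix a closed interval $J\subset(1/(2a_1),b)$ with nonempty interior. From each point of a compact subset of $(0,1/2]$, a word $0^m1^n$ of bounded length reaches $J$, and each of its letters has probability at least $\eta$. The stationary measures are symmetric, by uniqueness, and they are uniformly tight. So they give $J$ mass at least some $c>0$ independent of $j$. As $\psi_1\ge c$ on $J$, the exponent is positive for large $j$.

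To make the exponent close to zero, let admissible probabilities converge uniformly to a pair with $\Lambda_0>0$ and $p_1=0$ on $[\eta,1]$. All stationary measures of the limit live on $(0,a_1\eta]$. For small $\eta$, both $\psi_i$ vanish on a neighbourhood of this set. Hence the exponents tend to zero. ∎

**Lemma 8.** *For any parameter and admissible $p$, if the stationary measure $\mu$ is unique and $\lambda=\lambda(\mu)>0$, then $\mu$ has no atoms.*

*Proof.* Put $H=-\int\sum p_i\log p_i\,d\mu$. Theorem 2 and the martingale law of large numbers show that, for every $x$, almost surely under $\mathbb P_x$:

- each finite word occurs in $\omega$ with its $\mathbb P_\mu$-frequency;
- $-n^{-1}\log p_{\omega|n}(x)\to H$;
- $\liminf S_n/n\ge\lambda$, by lower semicontinuity of $x\mapsto\mathbb E_xS_1$.

Suppose that $\mu(\{z\})>0$. With $\mathbb P_\mu$-probability at least $\mu(\{z\})/2$, the word $\omega|n$ belongs to $\{w:p_w(z)\ge e^{-(H+\varepsilon)n}\}$. This set has at most $e^{(H+\varepsilon)n}$ elements. By the Shannon–McMillan theorem, the ergodic process $\omega$ has entropy at most $H$.

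The standard count of words with prescribed approximate block frequencies now gives sets $W_n$, with $\#W_n\le e^{(H+\varepsilon)n}$, such that $\mathbb P_x(\omega|n\in W_n)\to1$ for every $x$. Hence
$$\int_0^1\mathbb P_x\big(\omega|n\in W_n,\ p_{\omega|n}(x)\le e^{-(H-\varepsilon)n},\ S_n\ge(\lambda-\varepsilon)n\big)\,dx\to1.$$
But each $f_w$ is a homeomorphism of $[0,1]$, so $\{f_w'\ge e^{(\lambda-\varepsilon)n}\}$ has Lebesgue measure at most $e^{-(\lambda-\varepsilon)n}$. The integral is thus at most $e^{(3\varepsilon-\lambda)n}$. For $\varepsilon<\lambda/3$ this is a contradiction. ∎

*Proof of Theorem 3.* Take a parameter outside $\mathcal N$ in the given open set, and $p^0,p^1$ from Lemma 7. Put $p^t=(1-t)p^0+tp^1$ for $t\in[0,1]$, and $\sigma(s)=(1-s,s)$. By Lemma 4, (15) and compactness of $[0,1]$, there are $s_1<s_2$, $\eta>0$ and a neighbourhood $O$ of our parameter on which the following hold.

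- All $p^t$ are admissible.
- Every stationary measure for $p^0$ has $F<s_1$, and every one for $p^1$ has $F>s_2$.
- Every stationary measure for any $p^t$ gives the break points mass less than $\eta$.
- The vector $z=(\log a_0,\log a_1)$ satisfies $z\cdot\sigma(s)>0$ for $s\in[s_1-\eta,s_2]$.

*Choice of the slopes.* The vectors $u$ with $u\cdot\sigma(s_1)<0<u\cdot\sigma(s_2)$ form an open cone. The integer multiples of $\log2$ return to any open interval modulo $\log3$ with bounded gaps. So there are $u\in\mathbb Z^2$ in this cone and $u'\in\mathbb Z^2$ such that
$$z=u\log2+u'\log3$$
defines a parameter in $O$. Its slopes lie in $2^{\mathbb Z}3^{\mathbb Z}$. The function $u\cdot\sigma(s)$ changes sign on $[s_1,s_2]$, while $z\cdot\sigma(s)$ does not. Hence $u$ and $u'$ are linearly independent, and the slopes are multiplicatively independent. Taking $s\in(s_1,s_2)$ slightly larger than the zero of $u\cdot\sigma(s)$, we get
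$$u\cdot\sigma(s)>0,\qquad u'\cdot\sigma(s)>0.\tag{16}$$

*Choice of the probabilities.* Suppose that, at this parameter, each $p^t$ has a unique stationary measure $\mu_t$. Let $t_*$ be the least $t$ such that $F(\mu_{t'})>s$ for all $t'\in(t,1]$, and put $\mu=\mu_{t_*}$. By (15), $s-\eta\le F(\mu)\le s$. So $\lambda(\mu)>0$, and Lemma 8 shows that $\mu$ has no atoms. Now (15) gives $F(\mu)=s$.

*Construction of an atom.* Start the chain for $p^{t_*}$ at $1/2$. It stays in $\mathbb Z[1/6]$. Fix $l\in\{2,3\}$, and let $|\cdot|_l$ be the $l$-adic absolute value. Put $h_n=\log^+|X_n|_l$, and let $b_n$ be $\log|\cdot|_l$ of the slope of step $n$. The ultrametric inequality gives $h_n\le\max(h_{n-1}+b_n,C)$. By (16), $b_n$ has mean $-\gamma<0$ under $\mathbb P_\mu$.

Put $\Sigma_{n,k}=b_{n+1}+\dots+b_{n+k}$. Iterating the inequality, we obtain for a suitable constant $C_2$
$$h_{n+N}-h_n\le\Sigma_{n,N}+\Big(C+\max_{0\le k\le N}(-\Sigma_{n,k})\Big)1_{\{h_n\le C_2N\}}.$$
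Under $\mathbb P_\mu$, the ergodic theorem shows that the factor in parentheses is $\gamma N+o(N)$ in $L^1$.

Take expectations and Cesàro averages in $n$. Since $h_n\ge0$, the averages of the left side have nonnegative lower limit. Since $\mu$ has no atoms, Theorem 2 shows that the averaged law of the next $N$ slopes converges to their law under $\mathbb P_\mu$. Therefore
$$0\le-\gamma N+o(N)+\gamma N\liminf_{M\to\infty}\frac1M\sum_{n<M}\mathbb P_{1/2}(h_n\le C_2N).$$
For large $N$, the lower limit is at least $2/3$ for each of the two primes.

The points of $\mathbb Z[1/6]\cap(0,1)$ satisfying both bounds form a finite set. By Theorem 2, this set has $\mu$-measure at least $1/3$. This contradicts the absence of atoms. Hence some $p^t$ has more than one stationary measure.

*Size of $\mathcal E$.* We have shown that $\mathcal E$ is dense in $\{y_0<1/2\}$. By [7, Theorem 1], quoted in the introduction, it is disjoint from $\{y_0\ge1/2\}$. This identifies its closure.

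By Theorem 1, $\mathcal E\subset\mathcal N$, so its dimension is at most one. Finally, if $x_0+y_0=1$, then $f_1=f_0^{-1}$ and $a_0a_1=1$. Each orbit $\{f_1^k(x):k\in\mathbb Z\}$ then carries a birth-and-death chain, which is positive recurrent by (H3). Distinct orbits give distinct stationary measures. So $\mathcal E$ contains a segment, and its dimension is exactly one. ∎

## 6. Open problems

Theorem 2 gives convergence of the Cesàro averages of the laws of $X_n$. For $y_0\ge1/2$ the laws themselves converge [7].

1. Is the chain asymptotically stable under the assumptions of Theorem 1?

We assumed Hölder continuity, whereas [7] needs only the Dini condition. The arguments for a zero exponent depend on the stronger assumption.

2. Does Theorem 1 hold for all Dini continuous probabilities?

Both of our sources of non-uniqueness come from algebraic relations between the slopes.

3. Is the stationary measure always unique when $a_0$ and $a_1$ are algebraically independent?
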